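\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\post}{\operatorname{post}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\smallsetminus}

\title{Zippers for expanding Thurston maps from quotient dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

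\begin{document}

\begin{abstract}
An, He, Li, and Zhong recently proved that every expanding Thurston map has an iterate carrying a P-zipper. They also identified the end circles of its tree models with the parameter circle of Meyer's invariant Peano curve, and recovered the curve from the trees. We give short proofs of these three theorems, starting from the same results of Meyer. Collapsing the white or the black lamination turns the circle into a dendrite, and we take the tree model to be the set of its cut points and marked points. The projection and the dynamics are then inherited from the circle, and the ends of the tree are the angles that are identified with no other angle. Periodic critical points and perfect fits are allowed, and no polynomial model is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a closed hyperbolic $3$-manifold fibers over the circle, its fundamental group acts on a circle with two invariant laminations. Collapsing them gives an equivariant Peano curve onto the sphere at infinity \cite{CT07}. Calegari and Loukidou \cite{CL24} showed how to obtain such universal circles from data in the sphere. Their \emph{zippers} are pairs of disjoint, path-connected, invariant sets, and their \emph{P-zippers} are pairs that may meet but do not cross. In \cite{CL26} they related zippers to \emph{CaTherine wheels}, a class of Peano curves whose two laminations have no perfect fits, that is, no common endpoints.

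On the other side of Sullivan's dictionary stand the expanding Thurston maps \cite{BM}. Meyer proved that every high iterate of such a map has an invariant Peano curve \cite{Meyer13}, and he described the curve by a white and a black lamination \cite{Meyer09}. For matings whose curve is a CaTherine wheel, the zipper consists of the iterated preimages of two trimmed Hubbard trees \cite[Proposition~7.9]{CL26}. In general there are perfect fits, and even infinite chains of them \cite{Lou26}. The general case was settled by An, He, Li, and Zhong \cite{AHLZ}.

This article gives short proofs of the three main theorems of \cite{AHLZ}, which we now state. Throughout, $S^1=\R/\Z$, the map $f$ has degree $d$, and $\mu(t)=dt$. The signs $\sigma=+$ and $\sigma=-$ stand for the colors white and black.

\subsection{P-zippers and their tree models}
Two paths in $S^2$ \emph{cross} if their images lie in a common closed disk and meet its boundary in two disjoint, linked pairs of points. The following definition is from \cite{AHLZ}, after \cite{CL24}.

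\begin{definition}\label{def:zipper}
A \emph{P-zipper} for $f$ is a pair of nonempty path-connected sets $Z^\pm\subseteq S^2$ with $f^{-1}(Z^\sigma)=Z^\sigma=f(Z^\sigma)$ that admit models of the following kind. There are path-connected spaces $Y^\sigma$, continuous maps $f_\sigma\colon Y^\sigma\to Y^\sigma$, and continuous surjections $\pi^\sigma\colon Y^\sigma\to Z^\sigma$ such that $\pi^\sigma\circ f_\sigma=f\circ\pi^\sigma$. Moreover, the projection of a path in $Y^+$ never crosses the projection of a path in $Y^-$.
\end{definition}

A \emph{topological $\R$-tree} is a Hausdorff space in which any two distinct points are joined by exactly one arc.

\begin{thmx}\label{A}
Every sufficiently high iterate $f$ of an expanding Thurston map has a P-zipper $(Z^+,Z^-)$ in which both sets are dense in $S^2$. Each model $Y^\sigma$ is a topological $\R$-tree. It is the union of finite subtrees $Y_0^\sigma\subseteq Y_1^\sigma\subseteq\cdots$ and carries the weak topology of this union.
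\end{thmx}

\subsection{End circles and their dynamics}
The construction starts from a connection of $1$-tiles satisfying Meyer's conditions (C1) and (C2), which we call \emph{admissible}; see Subsection~\ref{sub:meyer}. The connection and the orientation of $S^2$ give $Y^\sigma$ a \emph{ribbon structure}, a cyclic order on the directions at each branch point. This induces a circular order on the set $\cE(Y^\sigma)$ of ends. An end is \emph{genuine} if a proper ray represents it, and the tree is \emph{hairy} if proper rays branch off every arc on both sides. Precise definitions are in Section~\ref{sec:ends}.

\begin{thmx}\label{B}
Let $f$ be an expanding Thurston map with an invariant Jordan curve $\cC\supseteq\post f$ and an admissible connection. The resulting ribbon trees $Y^\pm$ and maps $f_\pm$ have the following properties.
\begin{enumerate}
\item The tree $Y^\sigma$ is hairy unless $Y^\sigma=Y_0^\sigma$ is a compact interval. The exception occurs for at most one color.
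\item Let $Y^\sigma$ be hairy. Then the order completion $S_\sigma$ of $\cE(Y^\sigma)$ is a circle in which the genuine ends are dense. The action of $f_\sigma$ on genuine ends has a unique continuous extension $\overline f_\sigma\colon S_\sigma\to S_\sigma$. Meyer's parametrization determines a homeomorphism $\eta_\sigma\colon S_\sigma\to S^1$ with $\eta_\sigma\circ\overline f_\sigma=\mu\circ\eta_\sigma$, so $\overline f_\sigma$ is a topologically exact covering of degree $d$. The map $\eta_+$ preserves orientation, and $\eta_-$ reverses it.
\item If both trees are hairy, the map $\eta_-^{-1}\circ\eta_+$, which matches equal angles, is an orientation-reversing conjugacy from $\overline f_+$ to $\overline f_-$.
\end{enumerate}
\end{thmx}

\subsection{Recovery of the invariant Peano curve}
Let $\gamma\colon S^1\to S^2$ be Meyer's Peano curve for the chosen connection. Each angle $t$ has a position $x_n^\sigma(t)$ in the finite tree $Y_n^\sigma$; see Section~\ref{sec:lam}. Let $R_\sigma$ identify two angles when they have the same position for every $n$.

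\begin{thmx}\label{C}
In the setting of Theorem~\ref{B}, the relations $R_+$ and $R_-$ are Meyer's closed white and black relations. The smallest closed equivalence relation $R$ containing both is $\ker\gamma$. The curve $\gamma$ induces a homeomorphism $H\colon S^1/R\to S^2$, and $\mu$ induces a continuous map $\overline\mu$ of $S^1/R$ with $H\circ\overline\mu=f\circ H$.
\end{thmx}

\subsection{Strategy of the proofs}
In \cite{AHLZ} the trees are assembled from intervals, which are subdivided along paths in the connection graphs and then glued. One must show that the finite stages are trees, that they embed in one another, and that their approximate projections converge. The end circle is built as an inverse limit and afterwards matched with Meyer's circle.

We start from the circle. Let $J$ be its quotient by Meyer's closed relation of one color. This relation is by definition the smallest closed one that contains the relations of finite level, and Section~\ref{sec:dendrite} derives what we need about $J$ from that minimality. In particular, $J$ is a dendrite. We let $Y_n\subseteq J$ be the tree spanned by the angles of level $n$. The stages are then nested finite trees, and $\gamma$ and $\mu$ descend to the projection and the dynamics. The ends turn out to form a subset of $S^1$, and hairiness is decided by whether one $\mu$-invariant set of angles is empty.

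The closest earlier statement is the remark that closes Section~4 of \cite{AHLZ}. For maps without periodic critical points, it says that the trees constructed there inject into the Julia sets of Meyer's polynomials, with image the cut points and the marked points. We turn this description into the definition, with the abstract quotient in place of the Julia set. Such quotients are classical \cite{Thu09,Dou93}, as is the description of Hubbard trees by the angles that separate the postcritical angles \cite{BS12,TBG}. Dendrites for maps with periodic critical points are discussed in \cite{Lou26}.

Two of our arguments are adapted from \cite{AHLZ}: the separation of white from black paths in Proposition~\ref{prop:cross}, and the use of reflections in Proposition~\ref{prop:one}. No result of \cite{AHLZ} is used in our proofs. Besides textbook topology, the only input is Meyer's Theorem~\ref{thm:meyer}, on which \cite{AHLZ} also rests.

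\subsection{Organization of the article}
Section~\ref{sec:prelim} states the background results. Section~\ref{sec:dendrite} studies the dendrite and its finite subtrees. Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in Sections~\ref{sec:zipper}, \ref{sec:ends}, and~\ref{sec:lam}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Points of $S^1$ are called \emph{angles}. A closed set \emph{separates} two points if they lie in different components of its complement. Two disjoint closed subsets of $S^1$ are \emph{unlinked} if one of them lies in a single component of the complement of the other; this condition is symmetric. For a map $g$ we put $\ker g=\{(s,t):g(s)=g(t)\}$. We fix a metric on each compact metrizable space that occurs.

Every nondegenerate arc of $S^1$ is mapped onto $S^1$ by some iterate of $\mu$. Hence a nonempty set of angles that contains its own preimage under $\mu$ is dense.

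\subsection{Thurston maps}
A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree $d\ge2$ whose postcritical set $\post f$ is finite. Put $k=\#\post f$. Take a Jordan curve $\cC\supseteq\post f$, and color its two sides white and black.

The \emph{$n$-tiles} are the closures of the components of $S^2\sm f^{-n}(\cC)$, colored according to their images under $f^n$. The map $f$ sends each $(n+1)$-tile homeomorphically onto an $n$-tile. The points of $f^{-n}(\post f)$ are the \emph{$n$-vertices}. The map is \emph{expanding} if the maximal diameter of an $n$-tile tends to $0$. See \cite{BM}.

\subsection{Connections and laminations}\label{sub:meyer}
A \emph{connection} of $n$-tiles groups the white tiles at each $n$-vertex into \emph{blocks}, and likewise the black tiles. The two partitions are complementary and non-crossing, and they carry a marking at postcritical points \cite[Section~6]{Meyer13}. The \emph{connection graph} $\Gamma_n^\sigma$ joins each $n$-tile of color $\sigma$ to the blocks containing it. A \emph{geometric representation} alters the tiles in small disks around the vertices, so that the tiles of a block merge and different blocks of one color come apart.

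We call a connection of $1$-tiles \emph{admissible} if it satisfies the conditions of \cite[Definition~7.1]{Meyer13}:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The graph $\Gamma_1^+$ is a tree.
\item The oriented boundary of the white region of a geometric representation is isotopic, relative to $\post f$, to the oriented boundary $\cC$ of the white $0$-tile.
\end{enumerate}

\begin{theorem}[Meyer \cite{Meyer13,Meyer09}]\label{thm:meyer}
Every sufficiently high iterate $f$ of an expanding Thurston map has an invariant Jordan curve $\cC\supseteq\post f$ and an admissible connection. Any admissible connection determines connections of $n$-tiles for all $n\ge1$, curves $\gamma^n\colon S^1\to S^2$, and nonempty finite sets $\A^0\subseteq\A^1\subseteq\cdots\subseteq S^1$ with the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The curves $\gamma^n$ converge uniformly to a surjection $\gamma$ with $f\circ\gamma=\gamma\circ\mu$. We have $\A^{n+1}=\mu^{-1}(\A^n)$. The closed arcs into which $\A^n$ cuts $S^1$ are called \emph{$n$-arcs}.

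\item For each color, $\A^n$ is partitioned into pairwise unlinked \emph{$n$-classes}. These are singletons for $n=0$, and correspond bijectively to the blocks of that color for $n\ge1$. The map $\gamma$ is constant on each class. Every $n$-class lies in an $(n+1)$-class, and $\mu$ maps every $(n+1)$-class onto an $n$-class.

\item The convex hulls of the $n$-classes of one color cut the disk bounded by $S^1$ into \emph{gaps}, one for each $n$-tile $X$ of that color. The closed gap of $X$ meets $S^1$ in a union $D_X$ of $k$ $n$-arcs, and $\gamma^n(D_X)=\partial X$. For $n\ge1$, an $n$-class meets $D_X$ exactly when its block contains $X$; moreover, $\mu(D_X)=D_{f(X)}$, and $\mu$ is injective on $D_X\sm\A^n$.

\item For $n\ge1$, the graphs $\Gamma_n^\pm$ are trees. They can be drawn disjointly in $S^2$, with every edge at a tile $X$ within distance $1/n$ of $X$. A walk around $\Gamma_n^\sigma$ that keeps the tree on its left passes each block once for each angle of its class. It meets these angles in the cyclic order of $S^1$ if $\sigma=+$, and in the reverse order if $\sigma=-$.

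\item Let $\sim_\sigma$ be the smallest closed equivalence relation on $S^1$ that identifies the angles within each class of color $\sigma$, at every level. Then $\ker\gamma$ is the smallest closed equivalence relation containing $\sim_+$ and $\sim_-$.
\end{enumerate}
\end{theorem}

The connections are constructed in \cite[Sections~7--8]{Meyer13}. For (M1), see \cite[Section~4]{Meyer13} and \cite[Section~3.1]{Meyer09}. Properties (M2), (M3), and (M5) are in \cite[Section~5]{Meyer09}; see Lemmas~5.7, 5.9, and~5.14 and Remark~5.6 there. Property (M4) restates \cite[Section~6 and Proposition~8.1]{Meyer13}: the white and black regions of a geometric representation are complementary Jordan domains, and their boundary follows $\gamma^n$ with white on the left. One draws each graph inside its domain. This material is also surveyed in \cite[Section~2]{AHLZ}.

We call $\sim_\pm$ \emph{Meyer's closed relations}, and we identify blocks with their classes. By expansion, (M1), (M3), and (M4), there are numbers $\varepsilon_n\to0$ such that for every $n$-tile $X$ with $n\ge1$ and every $t\in D_X$,
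\begin{equation}\label{eq:close}
\text{$X$ and all drawn edges at $X$ lie within distance $\varepsilon_n$ of $\gamma(t)$.}
\end{equation}

The hulls in (M3) are finitely many disjoint convex sets in a disk, and $\Gamma_n^\sigma$ is the incidence tree of the hulls and the gaps. This gives three elementary facts for each color.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The sets $D_X$ cover $S^1$. An angle outside $\A^n$ lies in exactly one of them, and two such angles lie in the same one unless an $n$-class separates them.
\item Going around a gap, each $n$-arc ends in the class in which the next one begins.
\item The branches of $\Gamma_n^\sigma$ at a class $B$ correspond bijectively to the components of $S^1\sm B$. The classes and the sets $D_X$ of a branch lie in the closure of its component.
\end{enumerate}

\subsection{Dendrites}
A \emph{dendrite} is a locally connected metrizable continuum that contains no simple closed curve. We use the following standard facts about a dendrite $J$ \cite[Chapter~X]{Nad92}.

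Two points $x,y$ are joined by a unique arc $[x,y]$, and it lies in every connected set containing them. For closed $K\subseteq J$, the components of $J\sm K$ are open and arcwise connected. The arcs joining finitely many points form a finite tree, which these points are said to \emph{span}. For a subcontinuum $K$, the \emph{first-point retraction} $J\to K$, which sends $x$ to the first point of $K$ on an arc from $x$ to $K$, is continuous.

\subsection{Circular orders and order completion}\label{sub:order}
The \emph{order completion} of a circularly ordered set adds one point for each nested sequence of closed intervals with empty intersection. Two sequences give the same point if each term of one contains a term of the other \cite[Section~5]{Fra13}.

The order completion of a dense subset $\Sigma\subseteq S^1$ is $S^1$. Indeed, such a sequence comes from nested closed arcs with endpoints in $\Sigma$. By density, these arcs shrink to a single angle outside $\Sigma$. Every angle outside $\Sigma$ arises in this way, and two sequences give the same point exactly when they shrink to the same angle.

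\section{The quotient dendrite}\label{sec:dendrite}

Fix an admissible connection and a color $\sigma$, which we omit from the notation when possible. Let
\[
q\colon S^1\to J=S^1/{\sim}
\]
be the quotient by Meyer's closed relation. Since the relation is closed, $J$ is compact and metrizable. As a continuous image of the circle, it is a locally connected continuum. We call the sets $q^{-1}(x)$ \emph{fibers}, and keep the word \emph{class} for the finite sets of (M2).

A continuous map to a Hausdorff space has closed kernel. The minimality of $\sim$ therefore gives the following principle.
\begin{equation}\tag{$\star$}\label{star}
\parbox{0.85\textwidth}{\emph{If a continuous map from $S^1$ to a Hausdorff space is constant on every class, then it is constant on every fiber.}}
\end{equation}

\subsection{Fibers}

\begin{lemma}\label{lem:dyn}
There are continuous maps $\pi\colon J\to S^2$ and $F\colon J\to J$ with
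\[
\pi\circ q=\gamma,\qquad F\circ q=q\circ\mu,\qquad \pi\circ F=f\circ\pi.
\]
The map $\mu$ sends the fiber over $x$ onto the fiber over $F(x)$.
\end{lemma}

\begin{proof}
By (M2), principle \eqref{star} applies to $\gamma$ and to $q\circ\mu$. This gives $\pi$ and $F$, and the third identity follows from (M1).

The map $\Psi(t)=q(\mu^{-1}(t))$ is continuous from $S^1$ to the space of nonempty compact subsets of $J$ with the Hausdorff metric. Let $s,t$ lie in an $n$-class $B$. The $(n+1)$-class of any preimage of $s$ is mapped onto $B$, so it contains a preimage of $t$. Hence $\Psi(s)\subseteq\Psi(t)$, and equality holds by symmetry. By \eqref{star}, $\Psi$ is constant on fibers. Now let $q(s)=x$ and $q(t)=F(x)$. Then $x\in\Psi(\mu(s))=\Psi(t)$, so $t$ has a preimage in the fiber over $x$.
\end{proof}

Since $\pi$ is onto $S^2$, the space $J$ is not a point.

\begin{lemma}\label{lem:fibers}
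Distinct fibers are unlinked. For $x\in J$, the map $U\mapsto q(U)$ is a bijection from the components of $S^1\sm q^{-1}(x)$ to the components of $J\sm\{x\}$. There are at least $m$ components if and only if $q^{-1}(x)$ has at least $m$ points.
\end{lemma}

\begin{proof}
Call a pair of distinct angles in one fiber a \emph{chord}. Say that two chords \emph{conflict} if they are linked and lie in different fibers. Given a chord $c=\{s,t\}$, let $g_c\colon S^1\to J$ equal $q$ on one of the two closed arcs from $s$ to $t$, and equal the constant $q(s)$ on the other. This map is continuous. It takes different values at the two angles of a chord $c'$ exactly when $c'$ conflicts with $c$. So \eqref{star} gives:
\begin{quote}
If $c$ conflicts with no chord contained in a class, then $c$ conflicts with no chord.
\end{quote}
By (M2), two chords contained in classes never conflict, as we see by passing to a common level. Hence a chord contained in a class conflicts with no chord at all. This says that every chord satisfies the hypothesis above. Thus no two chords conflict, and distinct fibers are unlinked.

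It follows that each component $U$ of $S^1\sm q^{-1}(x)$ is a union of fibers. The sets $q(U)$ are therefore disjoint, open, and connected, so they are the components of $J\sm\{x\}$.

Finally, no fiber contains an arc. Otherwise an iterate of $\mu$ would map it onto $S^1$, and $J$ would be a point by Lemma~\ref{lem:dyn}. A closed set of angles with empty interior has at least $m$ complementary arcs exactly when it has at least $m$ points.
\end{proof}

In particular, if a class $B$ separates $s$ from $t$, then the point $q(B)$ either equals one of $q(s),q(t)$ or separates them in $J$.

\begin{prop}\label{prop:dendrite}
The space $J$ is a dendrite.
\end{prop}

\begin{proof}
By (G2), each set $q(D_X)$ is a connected union of the images of $k$ $n$-arcs. Since $q$ is uniformly continuous, the largest diameter $\delta_n$ of these sets tends to $0$.

Suppose that $C\subseteq J$ is a simple closed curve. No point of $J$ separates two points of $C$. So if $q(s),q(t)\in C\sm q(\A^n)$, then no $n$-class separates $s$ from $t$. By (G1), the angles $s,t$ lie in a common set $D_X$. As $q(\A^n)$ is finite, we get $\diam C\le\delta_n$ for all $n$, which is absurd.
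\end{proof}

\subsection{Finite subtrees}
Let $Y_n\subseteq J$ be the finite tree spanned by $q(\A^n)$. Then $Y_n\subseteq Y_{n+1}$.

\begin{lemma}\label{lem:Yn}
A point $x\in J$ lies outside $Y_n$ if and only if its fiber lies in the interior of one $n$-arc. Consequently, every cut point of $J$ lies in some $Y_n$, and
\[
F^{-1}(Y_n)=Y_{n+1}\qquad\text{for all } n\ge0.
\]
\end{lemma}

\begin{proof}
We have $x\notin Y_n$ exactly when $q(\A^n)$ lies in one component of $J\sm\{x\}$. By Lemma~\ref{lem:fibers}, this means that $\A^n$ and $q^{-1}(x)$ are unlinked, which is the first assertion. The fiber over a cut point has at least two angles, so for large $n$ it lies in no $n$-arc.

If $q^{-1}(x)$ lies in an open $(n+1)$-arc, then its image $q^{-1}(F(x))$ lies in an open $n$-arc. Conversely, suppose that $\mu(q^{-1}(x))$ lies in an open $n$-arc $I$. Then $q^{-1}(x)$ misses $\A^{n+1}\supseteq\A^1$, so it is unlinked from every $1$-class. By (G1), it lies in $D_X$ for one $1$-tile $X$. Each component of $\mu^{-1}(I)$ is an open $(n+1)$-arc that is mapped onto $I$, and it either lies in $D_X\sm\A^1$ or misses $D_X$. Since $\mu$ is injective on $D_X\sm\A^1$, only one component meets $D_X$. That component contains $q^{-1}(x)$.
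\end{proof}

\section{P-zippers and tree models}\label{sec:zipper}

\subsection{Construction of the P-zipper}
For each color, put
\[
Y=\bigcup_{n\ge0}Y_n\subseteq J,\qquad Z=\pi(Y),\qquad f_\sigma=F|_Y,\qquad \pi^\sigma=\pi|_Y.
\]
By Lemma~\ref{lem:Yn}, the set $Y$ consists of the cut points of $J$ and the \emph{marked points} $q(t)$ with $t\in\bigcup_n\A^n$, and $F^{-1}(Y)=Y$. The marked points are dense in $J$.

We give $Y$ the weak topology: a set is open if its intersection with each $Y_n$ is open in $Y_n$. The inclusion $Y\to J$ is then a continuous injection, and it restricts to an embedding on each $Y_n$. Hence $Y$ is Hausdorff, and two points $x,y\in Y_n$ are joined in $Y$ by the arc $[x,y]\subseteq Y_n$ and by no other. So $Y$ is a topological $\R$-tree.

Complete invariance of $Z$ will come from the next lemma.

\begin{lemma}\label{lem:lift}
For every angle $t$ we have $f^{-1}(\gamma(t))=\gamma(\mu^{-1}(t))$.
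\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from (M1). Let $f(w)=\gamma(t)$. Choose white $n$-tiles $X_n$ with $t\in D_{X_n}$, and interior points $z_n\in X_n$. By \eqref{eq:close}, $z_n\to\gamma(t)$. Since $f$ is open, there are points $w_n\to w$ with $f(w_n)=z_n$. An $(n+1)$-tile $X_n'$ containing $w_n$ satisfies $f(X_n')=X_n$. By (M3), the set $D_{X_n'}$ contains an angle $t_n\in\mu^{-1}(t)$, and $\gamma(t_n)\to w$ by \eqref{eq:close}. So the finite set $\gamma(\mu^{-1}(t))$ contains $w$.
\end{proof}

\subsection{White and black paths}

\begin{prop}\label{prop:cross}
The projections to $S^2$ of a path in $J^+$ and a path in $J^-$ do not cross.
\end{prop}

\begin{proof}
Let $E^\sigma\subseteq J^\sigma$ be the images of the paths, and let $\alpha^\sigma\subseteq S^2$ be their projections. Suppose that they cross in a disk $\Delta$. By the Schoenflies theorem, we may take $\Delta$ to be the closed unit disk in $\mathbb C\subseteq S^2$. Write $\alpha^\sigma\cap\partial\Delta=\{\zeta_0^\sigma,\zeta_1^\sigma\}$.

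Fix a color. Choose angles $t_0,t_1$ with $q(t_i)\in E^\sigma$ and $\gamma(t_i)=\zeta_i^\sigma$, and $n$-tiles $X_i$ of that color with $t_i\in D_{X_i}$. Let $P_n^\sigma$ be the path from $X_0$ to $X_1$ in the drawing of $\Gamma_n^\sigma$. By (G3), each class $B$ on this path contains one of $t_0,t_1$ or separates them. Since $E^\sigma$ is connected, Lemma~\ref{lem:fibers} gives $q(B)\in E^\sigma$, and so $\gamma(B)\in\alpha^\sigma$. Every edge of the path joins such a class $B$ to a tile $X$ with $B\cap D_X\ne\emptyset$. By \eqref{eq:close}, the path $P_n^\sigma$ lies within $\varepsilon_n$ of $\alpha^\sigma$, and its endpoints lie within $\varepsilon_n$ of $\zeta_0^\sigma$ and $\zeta_1^\sigma$. By (M4), the paths $P_n^+$ and $P_n^-$ are disjoint.

Let $L^\sigma$ be the union of the two radial segments from $\zeta_i^\sigma$ to $2\zeta_i^\sigma$. It has positive distance from $\alpha^{-\sigma}\cup L^{-\sigma}$. Extend $P_n^\sigma$ by straight segments to the points $\zeta_i^\sigma$, and then along $L^\sigma$. For large $n$, the two extended paths are disjoint, lie in the disk $2\Delta$, and join linked pairs of points on its boundary. This contradicts the Jordan curve theorem.
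\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Take an iterate $f$ and an admissible connection as in Theorem~\ref{thm:meyer}, and define $Y$ and $Z$ as above for each color. We have seen that $Y$ is a topological $\R$-tree of the required form.

The map $\pi^\sigma\colon Y\to Z$ is a continuous surjection, so $Z$ is nonempty and path-connected. It is dense because $Y$ is dense in $J$ and $\pi(J)=S^2$. Since $F(Y_{n+1})\subseteq Y_n$, the map $f_\sigma$ is continuous in the weak topology. Lemma~\ref{lem:dyn} gives $\pi^\sigma\circ f_\sigma=f\circ\pi^\sigma$.

The set $\Theta=q^{-1}(Y)$ satisfies $\mu^{-1}(\Theta)=\Theta$ and $\gamma(\Theta)=Z$. By Lemma~\ref{lem:lift}, we get $f^{-1}(Z)=\gamma(\mu^{-1}(\Theta))=Z$. Then $f(Z)=Z$ because $f$ is onto. Finally, paths in $Y^\pm$ are paths in $J^\pm$, so their projections do not cross by Proposition~\ref{prop:cross}.
\end{proof}

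\section{End circles}\label{sec:ends}

We first compare $Y$ with $J$. Let $K\subseteq Y$ be a finite subtree or a point, and let $C$ be a component of $J\sm K$. Then $C\cap Y$ is open in $Y$. It is nonempty because $Y$ is dense, and it contains the arc between any two of its points. So the sets $C\cap Y$ are the components of $Y\sm K$, and we identify them with the sets $C$. In particular, $Y$ and $J$ have the same cut points.

\subsection{Ribbon structures}
A \emph{germ} at $y\in Y$ is a component of $Y\sm\{y\}$. By Lemma~\ref{lem:fibers}, the germs at $y$ correspond to the complementary arcs of $q^{-1}(y)$.

Take three distinct germs at $y$, with arcs $U_1,U_2,U_3$. For large $n$, choose $n$-classes $B_i\subseteq U_i$. None of them separates the other two, so by (G3) they are the tips of a tripod in $\Gamma_n^\sigma$. The orientation of $S^2$ orders the legs of the drawn tripod cyclically, and we give the germs this order. This is the ribbon structure of \cite[Section~5.2]{AHLZ}.

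A walk around the tree, with the tree on its left, meets the tips in the positive cyclic order of the legs. So (M4) gives the following rule, which also shows that the choices do not matter.
\begin{equation}\label{eq:ribbon}
\parbox{0.85\textwidth}{If $q(t_1),q(t_2),q(t_3)$ lie in distinct germs at $y$, then the germs have the cyclic order of $t_1,t_2,t_3$ when $\sigma=+$, and the opposite order when $\sigma=-$.}
\end{equation}

\subsection{Ends as angles}
An \emph{interior subtree} of $Y$ is a subtree spanned by finitely many cut points; all its points are cut points. An \emph{end} assigns to each interior subtree $K$ a component $C_K$ of $Y\sm K$, in such a way that $C_L\subseteq C_K$ whenever $K\subseteq L$ \cite{CL24}. Three distinct ends are circularly ordered by the germs that they select at the point where these germs are distinct.

A \emph{ray} is an embedded copy of $[0,\infty)$, and it is \emph{proper} if it eventually leaves every compact set. A ray \emph{represents} an end if every $C_K$ contains one of its tails. Fix a cut point $o$. An end is \emph{genuine} if it is represented by a proper ray from $o$.

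Put
\[
\Sigma=\{t\in S^1: q^{-1}(q(t))=\{t\}\},\qquad \Omega=S^1\sm q^{-1}(Y).
\]
By Lemma~\ref{lem:fibers}, $q$ maps $\Sigma$ bijectively onto the non-cut points of $J$. By Lemma~\ref{lem:Yn}, we have $\Omega\subseteq\Sigma$ and $\mu^{-1}(\Omega)=\Omega$. For $t\in\Sigma$, the point $q(t)$ lies in no interior subtree. Let $\omega(t)$ be the end that selects, for each $K$, the component of $J\sm K$ containing $q(t)$.

\begin{prop}\label{prop:ends}
The map $\omega\colon\Sigma\to\cE(Y)$ is a bijection. It preserves circular order for $\sigma=+$ and reverses it for $\sigma=-$. For every cut point $z$, the half-open arc $[z,q(t))$ is the only ray from $z$ that represents $\omega(t)$, and it is proper exactly when $t\in\Omega$. Thus the genuine ends are the ends $\omega(t)$ with $t\in\Omega$.
\end{prop}

\begin{proof}
Two non-cut points are separated by any interior point of the arc between them, so $\omega$ is injective. Three non-cut points are the tips of a tripod. Applying \eqref{eq:ribbon} at its center gives the statement on orders.

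Let $(C_K)$ be an end. Any two interior subtrees lie in a third, so by compactness the closures $\overline{C_K}$ in $J$ have a common point $e$. Suppose that $e$ is a cut point. Choose a cut point $y\in C_{\{e\}}$, put $K=[e,y]$, and take $x\in C_K\subseteq C_{\{e\}}$. The arcs $[e,x]$ and $K$ leave $e$ in the same germ, so they share a point $y'\ne e$. This point separates $e$ from the connected set $C_K$, contrary to $e\in\overline{C_K}$. Hence $e=q(t)$ with $t\in\Sigma$. For every $K$ we now have $e\in\overline{C_K}\sm K=C_K$, so the given end is $\omega(t)$.

The set $[z,q(t))$ consists of cut points, so each of its compact subarcs lies in some $Y_n$. It is therefore a ray in $Y$. It converges to $q(t)$ in $J$, so it represents $\omega(t)$. Any ray from $z$ that represents $\omega(t)$ passes through every point of $(z,q(t))$, because that point separates $z$ from $q(t)$. It cannot continue through the non-cut point $q(t)$. This proves uniqueness.

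If $q(t)\in Y$, the ray lies in a compact arc of $Y$ and is not proper. If $q(t)\notin Y$, a tail of the ray misses any given $Y_n$, since $Y_n$ is closed in $J$. The ray is then proper, because every compact subset of $Y$ lies in some $Y_n$. Indeed, points $y_n\notin Y_n$, one for each $n$, form an infinite closed discrete set in the weak topology.
\end{proof}

\subsection{Hairiness}
Let $z$ be an interior point of an oriented arc in $Y$. Any germ at $z$ other than the two along the arc lies on one of two \emph{sides} of the arc, according to its cyclic order with those two. The tree is \emph{hairy} if, for each nondegenerate arc and each side, some proper ray starts at an interior point of the arc and runs into a germ on that side.

\begin{prop}\label{prop:hairy}
If $\Omega\ne\emptyset$, then $\Omega$ is dense in $S^1$ and $Y$ is hairy. If $\Omega=\emptyset$, then $J=Y=Y_0$ is a compact interval.
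\end{prop}

\begin{proof}
If $\Omega\ne\emptyset$, it is dense because $\mu^{-1}(\Omega)=\Omega$. Let $I=[q(s),q(t)]$ be a nondegenerate arc in $Y$, and let $r\colon J\to I$ be the first-point retraction. The continuous map $r\circ q$ sends each of the two circle arcs between $s$ and $t$ onto $I$. So each of them contains an angle $u\in\Omega$ for which $z=r(q(u))$ is interior to $I$. By Proposition~\ref{prop:ends}, $[z,q(u))$ is a proper ray, and it meets $I$ only at $z$. By \eqref{eq:ribbon}, its side is given by the cyclic order of $s,u,t$. The two circle arcs give the two sides.

If $\Omega=\emptyset$, the closed sets $q^{-1}(Y_n)$ cover $S^1$. By Baire's theorem, one of them contains an arc $U$. Take $n$ so large that $q(U)\subseteq Y_n$ and $\mu^n(U)=S^1$. Then $J=F^n(q(U))\subseteq F^n(Y_n)\subseteq Y_0$, so $J=Y_0$ is a finite tree.

By Lemma~\ref{lem:dyn}, the set of angles whose fiber has at least three points contains its own preimage under $\mu$. It is therefore empty or dense. By Lemma~\ref{lem:fibers}, its image is the set of branch points of $J$, which is finite and hence not dense. So $J$ has no branch points.
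\end{proof}

\begin{prop}\label{prop:one}
The dendrites $J^+$ and $J^-$ are not both intervals.
\end{prop}

\begin{proof}
Suppose that $J$ is an interval. By Lemma~\ref{lem:fibers}, each endpoint has one angle and each interior point has two. Both closed circle arcs between the angles of the endpoints are mapped onto $J$, hence homeomorphically. So the fibers are the orbits of an orientation-reversing involution $j$ of $S^1$. Since $\mu$ maps fibers onto fibers, $j\circ\mu=\mu\circ j$.

Lift $j$ to $t\mapsto\phi(t)-t$, where $\phi\colon\R\to\R$ is continuous and periodic. Then $\phi(dt)-d\,\phi(t)$ is an integer constant. The function $\phi(dt)$ has the same oscillation as $\phi$, while $d\,\phi(t)$ has $d$ times that oscillation. Thus $\phi$ is a constant $c$, and $(d-1)c\in\Z$.

If both dendrites were intervals, the reflections $j_+$ and $j_-$ would therefore generate a finite group $G$ of isometries of $S^1$. Its orbit relation is closed, so it equals $\ker\gamma$ by (M5). Then $S^2$ would be homeomorphic to $S^1/G$, which is an interval.
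\end{proof}

\subsection{Dynamics on the end circle}
The action of $f_\sigma$ on genuine ends is defined through rays. The image of the end of a proper ray is the end $(C_K)$ such that each $C_K$ contains the $f_\sigma$-image of a tail of that ray.

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Part (i) follows from Propositions~\ref{prop:hairy} and~\ref{prop:one}.

If $Y^\sigma$ is hairy, then it is not a compact interval, so $\Omega$ and $\Sigma$ are dense by Proposition~\ref{prop:hairy}. By Proposition~\ref{prop:ends} and Subsection~\ref{sub:order}, the map $\omega^{-1}$ extends to a homeomorphism $\eta_\sigma\colon S_\sigma\to S^1$ with the stated effect on orientation. It maps the genuine ends onto the dense set $\Omega$.

For $t\in\Omega$, the ray $[o,q(t))$ converges in $J$ to $q(t)$. Its image under $F$ converges to $q(\mu(t))$, and $\mu(t)\in\Omega$. The components of $J\sm K$ are open, so $f_\sigma$ sends $\omega(t)$ to $\omega(\mu(t))$. Hence $\overline f_\sigma=\eta_\sigma^{-1}\circ\mu\circ\eta_\sigma$ is a continuous extension of the action on genuine ends, and it is unique by density. This proves (ii), and (iii) follows by composing the two conjugacies.
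\end{proof}

\section{The trees and the laminations}\label{sec:lam}

Let $r_n\colon J\to Y_n$ be the first-point retraction, and define the \emph{position map}
\[
x_n^\sigma=r_n\circ q\colon S^1\to Y_n.
\]
It sends the angles of a class $B$, of any level, to the retraction of the marked point $q(B)\in Y$. By density, it is the only continuous map with this property. This is how the position maps are characterized in \cite[Section~5.6]{AHLZ}. By definition, $R_\sigma=\bigcap_n\ker x_n^\sigma$.

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
Clearly $\ker q\subseteq R_\sigma$. Conversely, let $x\ne y$ be points of $J$. Two distinct interior points of $[x,y]$ are cut points, so by Lemma~\ref{lem:Yn} they lie in some $Y_n$. If $r_n(x)=r_n(y)=z$, then $[x,y]\subseteq[x,z]\cup[z,y]$ would meet $Y_n$ in at most the point $z$. Hence $r_n(x)\ne r_n(y)$. Thus $R_\sigma=\ker q$, which is Meyer's closed relation $\sim_\sigma$.

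Now (M5) gives $R=\ker\gamma$. The map $H([t])=\gamma(t)$ is a continuous bijection from the compact space $S^1/R$ onto $S^2$, so it is a homeomorphism. By (M1), the continuous map $\overline\mu=H^{-1}\circ f\circ H$ sends $[t]$ to $[\mu(t)]$.
\end{proof}

\begin{remark}
Although no proof above relies on it, our trees are the same as those of \cite{AHLZ}. Write $Y_n'$ for the finite trees constructed there. Their inverse limit under the first-point retractions is a dendrite containing each $Y_n'$. By Theorem~C of that paper, its position maps embed $J$ in this limit. The embedding takes each marked point $q(B)$ to the point attached there to the block of $B$. The points of level $n$ span $Y_n'$, so $Y_n$ is carried onto $Y_n'$. The marked points of all levels are dense in each $Y_n'$, and both the projections and the tree maps agree on them.
\end{remark}

\end{document}
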